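# A short proof of the Lucchini–Spiga theorem on Engel graphs of finite simple groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lucchini and Spiga determined the finite simple groups whose Engel graph is strongly connected. We give a much shorter proof. A Sylow argument reduces the problem to a relation between primes. Two uniform arguments, one of them a trace computation modulo the characteristic, then settle all groups of Lie type of rank at least two. We also prove all the remaining cases, including the sporadic groups, without computer searches.

## 1. Introduction

Throughout, $G$ is a finite non-abelian simple group. Put $[x,y]=x^{-1}y^{-1}xy$, $[x,{}_0y]=x$ and $[x,{}_{n+1}y]=[[x,{}_ny],y]$. The *Engel graph* $\Gamma(G)$ has vertex set $G\setminus\{1\}$, and has an arc $x\to y$ when $[x,{}_ny]=1$ for some $n\ge1$.

**Theorem** (Lucchini–Spiga [LS, Theorem 1.2]). *$\Gamma(G)$ fails to be strongly connected if and only if $G$ is isomorphic to one of the following groups:*

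1. *$\mathrm{PSL}_2(q)$, with $q\ge4$ even or $q\equiv5\pmod 8$;*
2. *${}^2B_2(q)$, with $q\ge8$.*

### Previous work

The only proof I know is that of [LS]. It starts from the classification of the components of prime graphs [Wi] and from results on commuting graphs [MP]. It then treats the groups of Lie type family by family, using matrix constructions, subgroup embeddings, character tables, subdegrees, estimates for Paley graphs and computer calculations.

The alternating and sporadic groups are quoted there from Detomi, Lucchini and Nemmi [DLN], whose proof for the sporadic groups uses a computer. Dalla Volta, Mastrogiacomo and Spiga [DMS] later refined the theorem by the same methods.

### What is new

The contribution of this paper is the proof.

- Lemma 2 reduces strong connectivity to a statement about primes. The results of [Wi] and [MP] are not used.
- Propositions 3 and 4 treat all groups of Lie type of rank at least two together. They replace most of Sections 4–8 of [LS].
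- The group $\mathrm{PSU}_3(q)$ needs one $3\times3$ matrix, and $\mathrm{PSL}_2(q)$ needs one trace identity. Among the groups of Lie type, only ${}^2G_2(q)$ still needs character values.
- The sporadic groups are checked by hand from tabulated data. In particular, we treat the prime $59$ in the Monster directly. The argument for this prime in [DMS, §4] uses a subgroup $\mathrm{PSL}_2(59)$, which is now known not to exist [DLPP, Theorem 5.6].

Sections 2–5 correspond to what is proved in [LS], and Section 6 to what is quoted there. We do not consider the refinements in [LS] and [DMS] about Engel words of fixed length or almost simple groups.

Like [LS], we use the classification of finite simple groups. We also use textbook facts on groups of Lie type, Ward's description of ${}^2G_2(q)$, and standard tables for the sporadic groups. These facts are stated where they are needed. No earlier result on Engel graphs is assumed.

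## 2. Reduction to primes

**Lemma 1.** *Let $x,y\ne1$. If $\langle y,y^x\rangle$ is nilpotent, then $x\to y$. In particular, $x\to y$ if $x$ normalises a nilpotent subgroup containing $y$.*

*Proof.* Both $[x,y]=(y^x)^{-1}y$ and $y$ lie in $\langle y,y^x\rangle$. ∎

For prime divisors $r,s$ of $|G|$, write $r\rightsquigarrow s$ if there is a directed path from some element of order divisible by $r$ to some element of order divisible by $s$. Paths of length zero are allowed.

**Lemma 2.**

*(a) The relation $\rightsquigarrow$ is transitive.*

*(b) If $r\rightsquigarrow s$ for all $r,s$, then $\Gamma(G)$ is strongly connected.*

*(c) If a Sylow $r$-subgroup $R$ is cyclic, then $s\rightsquigarrow r$ for some prime $s<r$.*

*Proof.* (a) Conjugation acts on $\Gamma(G)$ by automorphisms. By Lemma 1, the non-identity elements of a nilpotent subgroup lie in one strong component. Let $x$ and $x'$ have orders divisible by $r$. Passing to powers of order $r$ and using Sylow's theorem, we see that $x$ and some conjugate of $x'$ lie in the same strong component. Hence, if $r\rightsquigarrow s$, then *every* element of order divisible by $r$ has a path to a conjugate of *every* element of order divisible by $s$. This gives transitivity.

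(b) Choose a strong component $S$ that no arc leaves. By the previous paragraph, $S$ meets every non-trivial conjugacy class. So, for each prime $r$, it contains the non-identity elements of some Sylow $r$-subgroup. Each element of $S$ fixes itself under conjugation, and therefore stabilises $S$. Thus the stabiliser of $S$ contains a Sylow subgroup for every prime, and so equals $G$. Hence $S$ is a union of conjugacy classes, and $S=G\setminus\{1\}$.

(c) By Burnside's normal complement theorem, $N_G(R)\ne C_G(R)$. Any prime $s$ dividing $|N_G(R):C_G(R)|$ divides $r-1$, and $s\rightsquigarrow r$ by Lemma 1. ∎

Burnside's theorem is used in the same way in [DLN, §3].

## 3. Groups of Lie type

In this section $G=\widehat G/Z$, where $\widehat G=\mathbf G^F$ and $Z=Z(\mathbf G)^F$. Here $\mathbf G$ is a simple, simply connected algebraic group in characteristic $p$, and $F$ is a Steinberg endomorphism. Every simple group of Lie type other than the Tits group has this form.

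The group $G$ has a split $BN$-pair with irreducible Weyl group $W$, and $U=O_p(B)$ is a Sylow $p$-subgroup. The *rank* of $G$ is the number of simple reflections of $W$. Let $\ell$ be the length function and $w_0$ the longest element.

**Proposition 3.** *If $G$ has rank at least two, then $r\rightsquigarrow p$ for every prime $r$ dividing $|G|$.*

*Proof.* Let $x$ have prime order $r\neq p$. We first show that some conjugate of $x$ lies outside $Bw_0B$.

For $w\in W$, let $T_w$ be the $0$–$1$ matrix indexed by $G/B$ whose $(gB,hB)$ entry is $1$ when $g^{-1}h\in BwB$. For a simple reflection $s$, the number $q_s=|BsB|/|B|$ is a positive power of $p$. Iwahori's relations [CR, §67] say that
$$
T_wT_s=\begin{cases}T_{ws}&\text{if }\ell(ws)>\ell(w),\\ q_sT_{ws}+(q_s-1)T_w&\text{otherwise.}\end{cases}
$$
Let $E_w$ be the reduction of $(-1)^{\ell(w)}T_w$ modulo $p$. Then $E_wE_s=E_{ws}$ in the first case, and $E_wE_s=E_w$ in the second.

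Let $c=s_1\cdots s_n$ be the product of the simple reflections, so that $E_c=E_{s_1}\cdots E_{s_n}$. Every $w\ne w_0$ is lengthened by some $s_i$, so $E_wE_c=E_{w'}$ with $\ell(w')>\ell(w)$. Also $E_{w_0}E_c=E_{w_0}$. Hence
$$E_c^{\,k}=E_{w_0}\qquad\text{for all }k\ge\ell(w_0).$$

Choose such a $k$ that is a power of $p$ and is congruent to $1$ modulo $r$. The permutation matrix $P$ of $x$ on $G/B$ commutes with every $T_w$. Since $\operatorname{tr}A^p=\operatorname{tr}A$ for every matrix $A$ over $\mathbb F_p$, we get
$$\operatorname{tr}(E_cP)=\operatorname{tr}\big((E_cP)^k\big)=\operatorname{tr}(E_{w_0}P).\tag{1}$$

Now $\operatorname{tr}(T_wP)$ counts the cosets $gB$ with $g^{-1}xg\in BwB$. Moreover $c\ne w_0$, since $W$ is irreducible of rank at least two. If all conjugates of $x$ lay in $Bw_0B$, then (1) would read $0\equiv\pm|G:B|\pmod p$, which is false.

So we may assume that $x\in BwB$ with $w\ne w_0$. Then
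$$|B:B\cap B^{x^{-1}}|=|BwB|/|B|<|Bw_0B|/|B|=|U|.$$
Hence $B\cap B^{x^{-1}}$ contains an element $y$ of order $p$. Both $y$ and $y^x$ lie in $U$, so $x\to y$ by Lemma 1. ∎

The $E_w$ satisfy the relations of the $0$-Hecke algebra [No]. That no conjugacy class lies inside $Bw_0B$ is close to known results on regular classes [St] and on opposition in finite buildings [DPV, PTV]. What is new here is its application to Engel graphs.

**Proposition 4.** *If $\mathbf G$ is not of type $A_1$, then $p\rightsquigarrow r$ for every prime $r$ dividing $|G|$.*

*Proof.* We use two standard facts [MT, Chapters 14 and 24]. The centraliser in $\mathbf G$ of a semisimple element is connected and reductive. An $F$-stable connected reductive group that is not a torus contains an $F$-fixed element of order $p$.

Let $r$ be the smallest prime for which $p\rightsquigarrow r$ fails. Then $r\ne p$, and no $r$-element $s\in\widehat G\setminus Z$ commutes with an element of order $p$. So every such $s$ satisfies:

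$(*)$ *$C_{\mathbf G}(s)$ is a maximal torus, and $\alpha(s)\ne1$ for every root $\alpha$ of $\mathbf G$ relative to this torus.*

Suppose that $r=2$. Choose $s$ with $s^2\in Z$. By $(*)$, every root takes the value $-1$ at $s$. This is impossible, because there are roots of the form $\alpha,\beta,\alpha+\beta$. So $r$ is odd, and $p\rightsquigarrow2$.

Suppose that $r$ divides $|Z|$. Then $\widehat G$ is of type $\mathrm{SL}_n(q)$, $\mathrm{SU}_n(q)$, $E_6(q)$ or ${}^2E_6(q)$, and $r$ divides $q^2-1$. Each of these groups contains $\mathrm{SL}_2(q)$, in which an element of order $r$ is conjugate to its inverse. Lemma 1 gives $2\rightsquigarrow r$, a contradiction.

So $r\nmid|Z|$. Let $R$ be a Sylow $r$-subgroup of $\widehat G$. Applying $(*)$ to a non-identity element of $Z(R)$ shows that $R$ lies in a maximal torus. Applying $(*)$ to all non-identity elements of $R$ shows that any root embeds $R$ in $\overline{\mathbb F}_p^{\,\times}$. Thus $R$ is cyclic, and Lemma 2(c) contradicts the minimality of $r$. ∎

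By Lemma 2, these two propositions prove the theorem for all groups of rank at least two. The groups of rank one are $\mathrm{PSU}_3(q)$, $\mathrm{PSL}_2(q)$, ${}^2B_2(q)$ and ${}^2G_2(q)$.

**Proposition 5.** *$\Gamma(\mathrm{PSU}_3(q))$ is strongly connected for $q\ge3$.*

*Proof.* By Proposition 4 and Lemma 2, it suffices to show that $r\rightsquigarrow p$ for all $r$. As in [LS, §5], we look for an element that moves a non-isotropic vector to an orthogonal one.

Let $\lambda\in\mathbb F_{q^2}$ have order $q+1$. For a non-isotropic vector $v$, let $y_v\in\mathrm{SU}_3(q)$ act as $\lambda^{-2}$ on $v$ and as $\lambda$ on $v^\perp$. It is not scalar, since $q\ge3$. It commutes with the elements of order $p$ in $\mathrm{SU}(v^\perp)$.

Let $x\in\mathrm{SU}_3(q)$ have order $r$ modulo scalars. If $x$ has an isotropic eigenvector, then it normalises a Sylow $p$-subgroup. If it has a non-isotropic eigenvector $v$, then it commutes with $y_v$. In both cases $r\rightsquigarrow p$.

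Otherwise the characteristic polynomial $X^3-\tau X^2+\bar\tau X-1$ of $x$ is irreducible, where $\tau=\operatorname{tr}x$ and $\bar\tau=\tau^q$. Choose $\beta$ with $\beta\bar\beta=1-\tau\bar\tau$. In an orthonormal basis $e_1,e_2,e_3$, the matrix
$$x'=\begin{pmatrix}0&1&0\\-\bar\tau&0&\beta\\ \bar\beta&0&\tau\end{pmatrix}$$
lies in $\mathrm{SU}_3(q)$ and has trace $\tau$. It therefore has the same irreducible characteristic polynomial as $x$, and so has order $r$ modulo scalars. Since $e_1x'=e_2$, it conjugates $y_{e_1}$ to $y_{e_2}$, which commutes with $y_{e_1}$. Thus $x'\to y_{e_1}$ in $G$, and $r\rightsquigarrow p$. ∎

## 4. The groups $\mathrm{PSL}_2(q)$ and ${}^2B_2(q)$

Let $p$ be the characteristic. Each non-identity element of $G$ lies in exactly one subgroup from the following list, which we call its *part* ([Hu, II.8], [Su]).

- In $\mathrm{PSL}_2(q)$, put $d=\gcd(2,q-1)$. The parts are the Sylow $p$-subgroups, with normalisers of order $q(q-1)/d$, and the cyclic subgroups of order $(q\pm1)/d$, with dihedral normalisers of twice that order.
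- In ${}^2B_2(q)$, the parts are the Sylow $2$-subgroups and the cyclic subgroups of orders $q-1$ and $q\pm\sqrt{2q}+1$. Their normalisers have orders $q^2(q-1)$, $2(q-1)$ and $4(q\pm\sqrt{2q}+1)$.

### Arcs into an involution

An involution $y$ inverts $[x,y]$, so $[x,{}_ny]=[x,y]^{(-2)^{n-1}}$. Hence
$$x\to y\iff[x,y]\text{ is a $2$-element}.\tag{2}$$

Let $q$ be odd. Every involution of $\mathrm{PSL}_2(q)$ is conjugate to the image of $j=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. For $x=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\mathrm{SL}_2(q)$ we have $[x,j]=x^{-1}(x^{-1})^{\mathsf T}$. Therefore
$$\operatorname{tr}[x,j]=A^2+B^2+C^2+D^2=a^2+c^2-2,\tag{3}$$
where $a=A+D=\operatorname{tr}x$ and $c=B-C$.

*Every pair $(a,c)\in\mathbb F_q^2$ arises from some $x$.* Indeed, the condition $\det x=1$ reads $(A-D)^2+(B+C)^2=a^2+c^2-4$, and every element of $\mathbb F_q$ is a sum of two squares.

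**Proposition 6.** *If $q\ge7$ is odd and $q\not\equiv5\pmod8$, then $\Gamma(\mathrm{PSL}_2(q))$ is strongly connected.*

*Proof.* The dihedral normalisers give $2\rightsquigarrow r$ for all $r\ne p$. The normaliser of a Sylow $p$-subgroup gives $r\rightsquigarrow p$ for all $r$ dividing $(q-1)/2$. In particular $2\rightsquigarrow p$. It remains to prove that $p\rightsquigarrow2$, and that $r\rightsquigarrow2$ for all $r$ dividing $(q+1)/2$.

Suppose that the trace in (3) equals $\zeta+\zeta^{-1}$, where $\zeta\in\mathbb F_{q^2}^\times$ has $2$-power order at least $4$. Then $[x,j]$ is a non-scalar $2$-element. So $x\neq\pm1$, and $x\to j$ in $G$ by (2).

*The prime $p$.* There is an $\eta\in\mathbb F_{q^2}^\times$ of $2$-power order at least $8$ with $\eta-\eta^{-1}\in\mathbb F_q$. If $q\equiv1\pmod8$, take $\eta\in\mathbb F_q$ of order $8$. If $q\equiv3\pmod4$, take a generator of the Sylow $2$-subgroup of $\mathbb F_{q^2}^\times$; it satisfies $\eta^q=-\eta^{-1}$. The pair $(a,c)=(2,\eta-\eta^{-1})$ gives a unipotent $x$ with $\operatorname{tr}[x,j]=\eta^2+\eta^{-2}$. Hence $p\rightsquigarrow2$.

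*The primes dividing $(q+1)/2$.* There is an element of order $(q+1)/2$, so it suffices to treat one such prime. If $q\equiv3\pmod4$, take the prime $2$.

Let $q\equiv1\pmod8$. Let $\zeta$ generate the Sylow $2$-subgroup of $\mathbb F_q^\times$, and put $\tau=\zeta+\zeta^{-1}$. Both elements $\tau\pm2=(\zeta\pm1)^2/\zeta$ are non-squares. Since $-1$ is a square, the equation $a^2+c^2=\tau+2$ has $q-1$ solutions, and these involve at least $(q-1)/2$ values of $a$. None of these values is $\pm2$, because $\tau-2$ is a non-square.

Only $(q-3)/2$ elements other than $\pm2$ have the form $\lambda+\lambda^{-1}$ with $\lambda\in\mathbb F_q^\times$. So some $x$ with $\operatorname{tr}[x,j]=\tau$ has no eigenvalue in $\mathbb F_q$. Its image in $G$ has order dividing $(q+1)/2$, and $x\to j$. ∎

The Tits group ${}^2F_4(2)'$ contains $\mathrm{PSL}_2(25)$, and both orders have the prime divisors $2,3,5,13$ [At]. By Proposition 6 and Lemma 2(b), its Engel graph is strongly connected.

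**Proposition 7.** *The Engel graphs of the groups listed in the theorem are not strongly connected.*

*Proof.* We begin with a descent argument from [DLN]. Let $y\ne1$ have part $A$, and put $N=N_G(A)$. If $q$ is odd, assume that $y$ is not an involution. We claim that
$$x\to y\ \Longrightarrow\ x\in N.\tag{4}$$
By the description of the normalisers, every conjugate of $y$ in $N$ lies in $A$. If $[z,y]\in N$, then $y^z\in N$. So $y^z\in A\cap A^z$, and $z\in N$. Descending from $[x,{}_ny]=1$ proves (4).

Let $q$ be even. Let $Y$ be the set of non-identity elements of order dividing $q+1$ in $\mathrm{PSL}_2(q)$, or dividing $q^2+1$ in ${}^2B_2(q)$. An element of $Y$ has order coprime to $q(q-1)$, so any part that it normalises lies in $Y\cup\{1\}$. By (4), no arc leaves $Y$.

Let $q\equiv5\pmod8$, let $x$ have order $p$, and suppose that $x\to y$. If $y$ is not an involution, then (4) shows that $y$ has order $p$.

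If $y$ is an involution, we may assume that it is the image of $j$. The group $G$ has no elements of order $4$ or $2p$, so $[x,y]$ is an involution by (2). The trace in (3) is then $0$, while $a=\pm2$. This gives $c^2=-2$, which is impossible when $q\equiv5\pmod8$. So no arc leaves the set of elements of order $p$. ∎

## 5. The groups ${}^2G_2(q)$

The next lemma is a form of the Cauchy–Schwarz estimate in [LS, §8.1].

**Lemma 8.** *Let $H\le G$, and let $X$ be a non-empty union of conjugacy classes. For $\chi\in\operatorname{Irr}(G)$, let $a_\chi$ be the mean value of $\chi$ on $X$, and put $e_\chi=\langle\chi|_H,1_H\rangle$. Let $\delta$ be the proportion of right cosets of $H$ that do not meet $X$. Then*
$$\delta\le\sum_{\chi\ne1}\frac{e_\chi|a_\chi|^2}{\chi(1)}\qquad\text{and}\qquad\sum_{\chi\ne1}|a_\chi|^2=\frac{|G|}{|X|}-1.$$

*Proof.* Let $n=|G:H|$, and let $p_1,\dots,p_n$ be the proportions of $X$ lying in the right cosets of $H$. Consider the central element $|X|^{-2}\sum_{x,y\in X}xy^{-1}$ of $\mathbb CG$. Its trace on the permutation module on these cosets is $n\sum p_i^2$. On a module affording $\chi$, it acts as the scalar $|a_\chi|^2/\chi(1)^2$.

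Only $(1-\delta)n$ of the $p_i$ are non-zero, so Cauchy–Schwarz gives
$$\sum_\chi\frac{e_\chi|a_\chi|^2}{\chi(1)}=n\sum_i p_i^2\ge\frac1{1-\delta}\ge1+\delta.$$
The trivial character contributes $1$, which proves the first formula. The second is Parseval's identity for the indicator function of $X$. ∎

**Proposition 9.** *$\Gamma({}^2G_2(q))$ is strongly connected for $q\ge27$.*

*Proof.* Put $m=\sqrt{q/3}$. We use the following facts from Ward [Wa].

- $|G|=q^3(q^2-1)(q^2-q+1)$, and $q^2-q+1=(q+1+3m)(q+1-3m)$.
- All involutions are conjugate. An involution $t$ has centraliser $\langle t\rangle\times H$, where $H\cong\mathrm{PSL}_2(q)$.
- For $h=q+1\pm3m$, there is a cyclic Hall subgroup $T$ of order $h$. It is the centraliser of each of its non-identity elements, and $|N_G(T)|=6h$.

From $C_G(t)$ we get $r\rightsquigarrow2\rightsquigarrow3$ for all $r$ dividing $q(q^2-1)$. Fix either value of $h$, and let $X$ be the set of conjugates of non-identity elements of $T$. By Proposition 4 and Lemma 2, it suffices to find $x\in X$ such that $t^x$ commutes with $t$. Suppose that there is none.

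Of the $q^2(q^2-q+1)$ involutions of $G$, exactly $q^2-q+1$ lie in $C_G(t)$. Since $t^x$ depends only on the coset $Hx$, we have $\delta\ge q^{-2}$ in Lemma 8. Also
$$\sum_{\chi\ne1}|a_\chi|^2=\frac{6h}{h-1}-1<6.$$

Irreducible characters of degree divisible by $q^2-q+1$ vanish on $X$. The table below lists the degrees of the other non-trivial irreducible characters and the real parts of their values on $H$, taken from [Wa, pp. 87–88]. Here $\epsilon=\pm1$, and $S_\pm$ is the set of elements of $H$ whose order exceeds $2$ and divides $(q\pm1)/2$. The last column is the average over $H$.

| | identity | order $3$ | order $2$ | $S_+$ | $S_-$ | $e_\chi$ |
|---|---|---|---|---|---|---|
| number in $H$ | $1$ | $q^2-1$ | $\frac{q(q-1)}2$ | $\frac{q(q-1)(q-3)}4$ | $\frac{q(q+1)(q-3)}4$ | |
| $\xi_3$ | $q^3$ | $0$ | $q$ | $-1$ | $1$ | $3$ |
| $\xi_5,\dots,\xi_8$ | $\frac m2(q-1)(q+1+3\epsilon m)$ | $-\frac m2$ | $-\epsilon\frac{q-1}2$ | $\epsilon$ | $0$ | $0$ |
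| $\xi_9,\xi_{10}$ | $m(q^2-1)$ | $-m$ | $0$ | $0$ | $0$ | $0$ |
| $\eta_i^{\pm}$ | $(q^2-1)(q+1+3\epsilon m)$ | $-1-3\epsilon m$ | $0$ | $0$ | $0$ | $2$ |

Since $3m\le q/3$, every row has $e_\chi/\chi(1)\le4q^{-3}$. Lemma 8 now gives $q^{-2}\le24q^{-3}$, contrary to $q\ge27$. ∎

## 6. Alternating and sporadic groups

The groups $A_5\cong\mathrm{PSL}_2(4)$ and $A_6\cong\mathrm{PSL}_2(9)$ were treated in Section 4.

**Proposition 10.** *$\Gamma(A_n)$ is strongly connected for $n\ge7$.*

*Proof.* The arcs used here are essentially those of [DLN, §5.1]. An element of order $6$ gives $2\rightsquigarrow3\rightsquigarrow2$. Let $r$ be a prime with $5\le r\le n$, and let $x=(1\,2\cdots r)$. Put $y=(1\,3)(6\,7)$ if $r=5$, and $y=(1\,3\,5)$ otherwise. Then $y^x$ commutes with $y$, so $r\rightsquigarrow2$.

The normaliser of $\langle x\rangle$ in $A_r$ has order $r(r-1)/2$. So $s\rightsquigarrow r$ for some prime $s<r$, and $2\rightsquigarrow r$ by induction. ∎

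**Proposition 11.** *The Engel graph of every sporadic simple group is strongly connected.*

*Proof.* Notation and data are from the Atlas [At], unless stated otherwise. Join two distinct primes when their product is an element order. Call a prime divisor of $|G|$ *isolated* if no chain of such joins connects it to $2$. A prime $r$ that is not isolated satisfies $2\rightsquigarrow r\rightsquigarrow2$.

The isolated primes are those in the two tables below, together with $19$ for $J_1$. For each of them, a Sylow $r$-subgroup has order $r$ and is self-centralising. By Lemma 2(c) and induction, $2\rightsquigarrow r$ for every $r$. It remains to prove that $r\rightsquigarrow2$ for each isolated $r$.

**Step 1: subgroups.** In the next table, each prime divides the order of one of the listed subgroups. That subgroup either has a non-trivial normal $2$- or $3$-subgroup, or is a simple group whose Engel graph is strongly connected. Since $3$ is never isolated, $r\rightsquigarrow2$ in both cases. For subgroups that are themselves sporadic, we use induction on the order.

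| $G$ | $r$ | subgroups |
|---|---|---|
| $M_{11}$ | $5,11$ | $L_2(11)$ |
| $M_{12}$, $McL$ | $11$ | $L_2(11)$ |
| $M_{22}$ | $5,7,11$ | $A_7$, $L_2(11)$ |
| $HS$ | $7,11$ | $M_{22}$ |
| $M_{24}$, $Co_2$ | $11,23$ | $M_{23}$ |
| $Co_1$, $Co_3$ | $23$ | $M_{23}$ |
| $J_1$ | $7,11$ | $2^3{:}7$, $L_2(11)$ |
| $J_2$ | $7$ | $U_3(3)$ |
| $J_3$ | $17,19$ | $L_2(17)$, $L_2(19)$ |
| $Suz$ | $11,13$ | $U_5(2)$, $G_2(4)$ |
| $He$ | $17$ | $S_4(4)$ |
| $O'N$ | $11,19,31$ | $J_1$, $L_2(31)$ |
| $HN$ | $19$ | $U_3(8)$ |
| $Th$ | $19,31$ | $U_3(8)$, $2^5.L_5(2)$ |
| $Fi_{22}$ | $13$ | $O_7(3)$ |
| $Fi_{23}$, $Fi_{24}'$ | $17,23$ | $S_8(2)$, $L_2(23)$ |
| $\mathbb M$ | $41$ | $3^8.O_8^-(3)$ |

**Step 2: counting.** Let $H\le G$ have a non-trivial normal $s$-subgroup $Q$, where $s\in\{2,3\}$. Put $n=|G:H|$. Suppose that $H$ has an orbit on its right cosets whose length $k$ is not divisible by $|Q|$.

The $Q$-orbits within this orbit all have the same length, so none is regular. Thus each coset $Hx$ in the orbit is fixed by some $y\in Q\setminus\{1\}$. Then $xyx^{-1}\in H$, so $Q\langle xyx^{-1}\rangle$ is an $s$-group. Its conjugate by $x$ contains $y^x$ and $y$. Hence $x\to y$ whenever $x\ne1$.

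Let $X$ be the set of elements of order $r$. Since a Sylow $r$-subgroup is self-centralising of order $r$, we have $|a_\chi|\le1$ for all $\chi$, and $a_\chi=0$ when $r\mid\chi(1)$. This is due to Brauer [Br], and can also be read from [At]. If $r\rightsquigarrow s$ fails, then the $k$ cosets above miss $X$, and Lemma 8 gives
$$\frac kn\le\sigma,\qquad\text{where }\ \sigma=\sum_{\chi\ne1,\ r\nmid\chi(1)}\frac{e_\chi}{\chi(1)}.$$

The seven actions in the next table are multiplicity-free, of ranks $3,10,7,5,18,5,9$ respectively. Their permutation characters are listed in [BL], and their subdegrees in the database accompanying [Mü]. Each bound for $\sigma$ uses only the rank and the smallest relevant degrees. The degrees $8671$ of $Fi_{24}'$ and $196883$ of $\mathbb M$ do not contribute, because they are divisible by $r$.

| $G$ | $r$ | $H$ | $Q$ | $k/n$ | $\sigma$ is at most |
|---|---|---|---|---|---|
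| $M_{23}$ | $11,23$ | $2^4{:}A_7$ | $2^4$ | $\frac{140}{253}$ | $\frac2{22}$ |
| $Ru$ | $29$ | $(2^2\times Sz(8)){:}3$ | $2^2$ | $\frac{455}{417600}$ | $\frac1{3276}+\frac8{20475}$ |
| $J_4$ | $23,29,31,37,43$ | $2^{11}{:}M_{24}$ | $2^{11}$ | $\frac{15180}{173067389}$ | $\frac6{889111}$ |
| $Ly$ | $31,37,67$ | $3.McL{:}2$ | $3$ | $\frac{15400}{9606125}$ | $\frac4{45694}$ |
| $Fi_{24}'$ | $29$ | $3^7.O_7(3)$ | $3^7$ | $\frac{21228480}{125168046080}$ | $\frac1{57477}+\frac{16}{249458}$ |
| $\mathbb B$ | $31,47$ | $2.{}^2E_6(2){:}2$ | $2$ | $\frac{3968055}{13571955000}$ | $\frac4{96255}$ |
| $\mathbb M$ | $59,71$ | $2.\mathbb B$ | $2$ | $\frac{11707448673375}{97239461142009186000}$ | $\frac8{842609326}$ |

In every row $|Q|\nmid k$ and $k/n>\sigma$. So $r\rightsquigarrow s\rightsquigarrow2$.

**Step 3: the prime $19$ in $J_1$.** A Sylow $2$-subgroup $P$ is elementary abelian of order $8$. Its normaliser $N=2^3{:}7{:}3$ induces the Frobenius group of order $21$ on $P\setminus\{1\}$. Every involution has centraliser $2\times A_5$. There is an irreducible character $\chi$ with the following values.

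| element order | $1$ | $2$ | $3,5,10,15$ | $6,7,11$ | $19$ |
|---|---|---|---|---|---|
| $\chi$ | $76$ | $-4$ | $1$ | $-1$ | $0$ |

Fix distinct involutions $t,t'\in P$. The set $E=\{x:t^x=t'\}$ is a coset of $C_G(t)$, of size $120$. By Lemma 1, it suffices to show that $E$ contains an element of order $19$. Suppose that it does not.

The sum of $\chi$ over $C_G(t)$ is $76-4\cdot31+20-20+24+24=0$. So $C_G(t)$ fixes no non-zero vector in the corresponding module, and $\chi$ also sums to zero over $E$. The set $E$ does not contain $1$. It contains no involution, since the Sylow $2$-subgroups are abelian. Hence $Y=\{x\in E:\chi(x)=1\}$ has exactly $60$ elements.

The group $P$ acts on $Y$ by conjugation. Suppose that $x\in E$ commutes with some $u\in P\setminus\{1\}$. Then $u\ne t'$, and $P$ and $P^x$ are Sylow $2$-subgroups of $C_G(u)$ containing $\langle u,t'\rangle$. Distinct Sylow $2$-subgroups of $2\times A_5$ meet in a group of order $2$, so $x\in N$. Thus $P$ acts freely on $Y\setminus N$.

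Finally, $E\cap N$ consists of three cosets of $P$. One consists of elements of order $7$. Each of the other two lies in a subgroup $2\times A_4$, and has four elements of order $3$ and four of order $6$. So $|Y\cap N|=8$. Therefore $8$ divides $|Y|=60$, a contradiction. ∎

## 7. Proof of the theorem

By Proposition 7, the Engel graphs of the listed groups are not strongly connected. By the classification, every other non-abelian finite simple group is one of the following, and in each case its Engel graph is strongly connected:

- a group of Lie type of rank at least two (Propositions 3 and 4);
- $\mathrm{PSU}_3(q)$ with $q\ge3$ (Proposition 5);
- $\mathrm{PSL}_2(q)$ with $q\ge7$ odd and $q\not\equiv5\pmod8$, or the Tits group (Proposition 6 and the remark after it);
- ${}^2G_2(q)$ with $q\ge27$ (Proposition 9);
- $A_n$ with $n\ge7$, or a sporadic group (Propositions 10 and 11). ∎
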